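\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Seq}{\NN^{<\omega}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\up}{{\uparrow}}

\allowdisplaybreaks

\begin{document}

\title{The representation problem for cardinal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cardinal algebra need not be an algebra of types of a Boolean $\sigma$-ring, because Tarski's postulates omit a law of countable addition. We identify this law and prove that no other law is missing.
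\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A \emph{$\sigma$-monoid} is a set $M$ in which each countable family $(a_i)_{i \in I}$ is assigned a sum $\sum_{i \in I} a_i$ in such a way that
\begin{enumerate}
\item the sum of a family with one member is that member;
\item $\sum_{i \in I} a_i = \sum_{j \in J} \sum_{f(i) = j} a_i$ for each function $f\colon I \to J$ between countable sets.
\end{enumerate}
The cardinals up to a given infinite cardinal form a $\sigma$-monoid. So do the interval $[0,\infty]$ and the countable equidecomposability types of a group action. In each of these examples, the elements are the sizes of certain sets, and they are added by forming disjoint unions.

To make this common feature precise, we define a \emph{representation} of a $\sigma$-monoid $M$ to be a surjection $\mu\colon R \to M$ from a Boolean $\sigma$-ring $R$ such that
\begin{enumerate}[ (R1)]
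\item $\mu(\bigvee_i x_i) = \sum_i \mu(x_i)$ for each countable disjoint family $(x_i)$ in $R$;
\item if $\mu(x) = \sum_{i \in \NN} a_i$, then $x$ is the join of a disjoint sequence $(x_i)$ with $\mu(x_i) = a_i$.
\end{enumerate}
Thus, $M$ is \emph{representable} when it consists of the types of the elements of $R$ under an equivalence relation that is countably additive and refining. Quotients of this kind are a principal source of examples in Tarski's monograph \cite{Tarski}, which develops their arithmetic from two axioms:
\begin{enumerate}[ (A)]
\item if $\sum_{i \in \NN} a_i = \sum_{j \in \NN} b_j$, then there exist elements $c_{ij}$ such that $a_i = \sum_j c_{ij}$ for all $i$ and $b_j = \sum_i c_{ij}$ for all $j$;
\item if $a_n = b_n + a_{n+1}$ for all $n \in \NN$, then there exists an element $c$ such that $a_n = c + \sum_{i \geq n} b_i$ for all $n$.
\end{enumerate}
These are the \emph{refinement} and \emph{remainder} postulates, and a $\sigma$-monoid that satisfies them is a \emph{cardinal algebra}. They imply the Cantor--Bernstein theorem, the cancellation of positive integer factors, and a great deal more.

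The representation problem asks whether every cardinal algebra is representable. The completeness problem asks whether axioms A and B at least imply every law of the representable $\sigma$-monoids. Here, a \emph{law} is any statement of the same shape as these axioms: whenever countably many elements satisfy a given countable system of equations, a second given countable system of equations has a solution over them.

Both problems have a negative answer, and the cause is a branching form of the remainder postulate. A \emph{tree} is a nonempty subset of $\Seq$ that is closed under initial segments, and $\ch(t)$ is the set of children of a node $t$ in a given tree.
\begin{enumerate}[ (A)]
\setcounter{enumi}{2}
\item If $T$ is a tree and $a_t = b_t + \sum_{s \in \ch(t)} a_s$ for all $t \in T$, then there exist elements $c_t$ such that, for all $t \in T$,
$$
c_t = \sum_{s \in \ch(t)} c_s, \qquad \qquad a_t = c_t + \sum_{t \subseteq s \in T} b_s.
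$$
\end{enumerate}
Axiom B is the case in which $T$ is a single infinite branch.

\begin{theorem}\label{main}
Every representable $\sigma$-monoid satisfies axioms A--C. Furthermore,
\begin{enumerate}[ (i)]
\item there is a cardinal algebra of cardinality $2^{\aleph_0}$ that does not satisfy axiom C and hence is not representable;
\item there is a first-order sentence in the language $\{+\}$ that holds in every representable $\sigma$-monoid but not in every cardinal algebra;
\item a law holds in every representable $\sigma$-monoid if and only if it holds in every $\sigma$-monoid that satisfies axioms A and C;
\item the continuum hypothesis is equivalent to the statement that every $\sigma$-monoid of cardinality at most $2^{\aleph_0}$ that satisfies axioms A and C is representable;
\item every set of laws that has a model with more than one element has a model that is not representable.
\end{enumerate}
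\end{theorem}

\noindent We work in ZFC. The algebra in (i) is explicit: it consists of the Borel sets of infinite trees that are closed under passing to larger trees, and its sums are unions.

Cardinal algebras date from 1949 \cite{Tarski}. They have lately been applied to Borel equivalence relations \cite{KechrisMacdonald, Chen}, to the equidecomposition of measures \cite{Shinko}, and to products of metric spaces \cite{Lytchak}. Clarke \cite{Clarke} and Fillmore \cite{Fillmore} obtained structure theorems for special classes of them. The strongest general result that we know of was announced by Chen \cite{ChenTalk}: every cardinal algebra embeds into an algebra of $[0,\infty]$-valued Borel functions, in general on a locale. An embedding theorem accounts for the laws that have no existential quantifiers. It does not account for laws such as axioms A--C, which need not pass to subalgebras. To our knowledge, neither of the two problems above has been settled before.

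The finitely additive version of the representation problem is due to Dobbertin, who called the analogs of our representations V-measures. He proved that conical refinement monoids of cardinality at most $\aleph_1$ admit them \cite{Dobbertin}, and Wehrung found a counterexample of cardinality $\aleph_2$ \cite{Wehrung}. Statements (iv) and (v) are counterparts of these two results. Our proof of (v) follows Wehrung's strategy of controlling the supports of elements and then mapping into a small test configuration, although the configuration is different. Statements (i) and (ii) have no finitely additive counterpart: by Dobbertin's theorem and the L\"owenheim--Skolem theorem, no first-order sentence is missing from the theory of conical refinement monoids.

\section{Representations and laws}\label{laws}

In this section, we fix our conventions and verify that axioms A--C are necessary. Countable sets may be finite or empty, and $0 \in \NN$. In a $\sigma$-monoid, the empty sum is written $0$, and $a \leq b$ means that $a + c = b$ for some $c$. Homomorphisms and subalgebras respect all countable sums. Tarski's own postulates are more economical than ours, but he derives the general commutative, associative, and refinement laws from them, so the two definitions of a cardinal algebra agree; see \cite[sections 1 and 2]{Tarski} and \cite[section 3-4]{Wehrung2}.

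A \emph{Boolean $\sigma$-ring} is a relatively complemented distributive lattice in which every countable subset has a join. The examples of section~\ref{introduction} are represented as follows. The cardinals up to an infinite cardinal $\kappa$ are represented by the cardinality function on the subsets of $\kappa$. The interval $[0, \infty]$ is represented by Lebesgue measure on the Borel subsets of $\RR$. If a group $\Gamma$ acts on a measurable space $X$, then its equidecomposability types are the classes of measurable subsets of $X \times \NN$ under countable equidecomposition by $\Gamma \times \mathrm{Sym}(\NN)$, and the quotient map is a representation. We also need the $\sigma$-monoid $\two = \{0,1\}$, whose sums are suprema. It is represented on the Borel subsets of $\RR$ by the function that takes the value $0$ exactly on the null sets.

The following standard fact is an instance of the Eilenberg swindle.

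\begin{lemma}\label{swindle}
In a $\sigma$-monoid, if $\sum_{i \in I} a_i = 0$, then $a_i = 0$ for all $i \in I$.
\end{lemma}

\begin{proof}
Applying condition (2) to the empty family, we see that any sum of zeros is zero. If $a + b = 0$, then $0 = (a + b) + (a + b) + \cdots = a + (b + a) + (b + a) + \cdots = a$.
\end{proof}

This lemma allows us to pad families with zeros. Hence, axiom A extends to arbitrary countable index sets, and axiom C is equivalent to its single instance $T = \Seq$. Condition R2 extends to nonempty finite families, because superfluous pieces may be merged with any other piece.

An \emph{equation} equates two countable sums of variables, in which repetitions are permitted. Formally, a \emph{law} is a sentence
$$
(\forall x_0, x_1, \ldots)\, \big(H(x_0, x_1, \ldots) \Rightarrow (\exists y_0, y_1, \ldots)\, K(x_0, x_1, \ldots, y_0, y_1, \ldots)\big),
$$
where $H$ and $K$ are countable conjunctions of equations. There are $2^{\aleph_0}$ laws, and axioms A--C are among them. A subalgebra $M \subseteq M'$ is \emph{pure} if every countable system of equations with parameters in $M$ that has a solution in $M'$ also has a solution in $M$. It is immediate from these definitions that laws pass to products and to pure subalgebras. In particular, they pass to retracts.

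\begin{lemma}\label{retract}
A law that holds in some $\sigma$-monoid $M \neq \{0\}$ also holds in $\two$.
\end{lemma}

\begin{proof}
By Lemma~\ref{swindle}, the function $M \to \two$ that sends each nonzero element to $1$ is a homomorphism. For any nonzero $a \in M$, the homomorphism $1 \mapsto a + a + \cdots$ is a section of it. Thus, $\two$ is a retract of $M$.
\end{proof}

\begin{proposition}\label{necessary}
Every representable $\sigma$-monoid satisfies axioms A--C.
\end{proposition}

\begin{proof}
Let $\mu\colon R \to M$ be a representation. For axiom A, choose $x$ with $\mu(x) = \sum_i a_i = \sum_j b_j$. Partition $x$ into elements $x_i$ with $\mu(x_i) = a_i$ and also into elements $y_j$ with $\mu(y_j) = b_j$. Then, $c_{ij} = \mu(x_i \wedge y_j)$ is a refinement.

For axiom C, choose $x_\emptyset$ with $\mu(x_\emptyset) = a_\emptyset$. Recursively, partition each $x_t$ into an element $y_t$ and elements $x_s$ for $s \in \ch(t)$ so that $\mu(y_t) = b_t$ and $\mu(x_s) = a_s$. The elements $y_t$ are pairwise disjoint. Let $z_t = x_t \setminus \bigvee_{s \supseteq t} y_s$. Then, $x_t$ is the disjoint join of $z_t$ and the elements $y_s$ for $s \supseteq t$, and $z_t$ is the disjoint join of the elements $z_s$ for $s \in \ch(t)$. Therefore, the elements $c_t = \mu(z_t)$ are as required. Axiom B is a special case.
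\end{proof}

\begin{remark}
The same argument proves axiom C for cardinals in ZF with countable choice. Indeed, countable choice supplies sets $X_t$ and $Y_t$ of cardinalities $a_t$ and $b_t$ together with bijections $Y_t \sqcup \bigsqcup_{s \in \ch(t)} X_s \to X_t$, and composing these bijections identifies all of the sets with subsets of $X_\emptyset$.
\end{remark}

\section{Borel sets of trees}\label{trees}

Let $P$ be a standard Borel space that is equipped with a partial order. We write $\Up(P)$ for the $\sigma$-monoid of upward closed Borel subsets of $P$, with unions as sums. It is a cardinal algebra because it is closed under countable intersections: we may take $c_{ij} = a_i \cap b_j$ in axiom A and $c = \bigcap_n a_n$ in axiom B. In this section, we use two such algebras to prove statements (i) and (ii) of Theorem~\ref{main}.

Let $P_0$ be the set of infinite trees, ordered by inclusion. It is a Borel subset of the Cantor space of all subsets of $\Seq$. We say that $S \in P_0$ is a \emph{branch} if any two of its nodes are comparable and that $S$ is \emph{ill-founded} if it contains a branch. We use the classical fact that the set of ill-founded trees is not Borel \cite[Theorem~27.1]{Kechris}.

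\begin{theorem}\label{counterexample}
The cardinal algebra $\Up(P_0)$ does not satisfy axiom C.
\end{theorem}

\begin{proof}
For each $t \in \Seq$, let
$$
a_t = \{S \in P_0 \mid t \in S\}, \qquad \qquad b_t = \{S \in a_t \mid S \text{ is not a branch}\}.
$$
These sets are Borel and upward closed. A branch that contains $t$ also contains a child of $t$, so $a_t = b_t \cup \bigcup_{s \in \ch(t)} a_s$. Suppose that $c_t \in \Up(P_0)$ are as in axiom C.

Each branch is in $a_\emptyset$ and in none of the sets $b_s$, so it is in $c_\emptyset$. Since $c_\emptyset$ is upward closed, it contains every ill-founded tree. Conversely, let $S \in c_\emptyset$. The equations $c_t = \bigcup_{s \in \ch(t)} c_s$ yield nodes $\emptyset = t_0, t_1, \ldots$, each a child of the last, such that $S \in c_{t_n} \subseteq a_{t_n}$ for all $n$. These nodes form a branch in $S$. Thus, the Borel set $c_\emptyset$ is the set of ill-founded trees, which is a contradiction.
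\end{proof}

To express this failure in first-order terms, we need to speak of countable sums using only $+$. An element $p$ of a partially ordered set is a \emph{point} if there is a largest element strictly below $p$.

\begin{lemma}\label{points}
Let $M$ be a cardinal algebra in which $a + a = a$ for all $a$. Then, countable sums in $M$ are suprema. If $p$ is a point and $p \leq \sum_i a_i$, then $p \leq a_i$ for some $i$.
\end{lemma}

\begin{proof}
The operation $+$ is the join of a semilattice whose order is $\leq$. If $a_i \leq b$ for all $i \in \NN$, then $b = a_i + b$ for all $i$, so $\sum_i a_i \leq b$ by axiom B. Thus, sums are suprema. If $p \leq \sum_i a_i$, then $p = \sum_i p_i$ for some $p_i \leq a_i$ by axiom A. A point is not the supremum of strictly smaller elements, so $p = p_i$ for some $i$.
\end{proof}

We now enlarge $P_0$ so that the families $(a_t)$ and $(b_t)$ become definable. Let $T = \Seq$, and enumerate $T$ without repetition as $t_0, t_1, \ldots$. Let $P_1$ be the disjoint union of $P_0$, $T$, and a set $\{e_0, e_1, \ldots\}$. We retain the order on $P_0$, and we add only the following strict inequalities:
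$$
S < t \quad \text{for } S \in P_0 \text{ and } t \in T \setminus S, \qquad \qquad e_n < t_n, \qquad \qquad e_n < t_{n+1}.
$$
This is a partial order, in which the elements of $T$ are maximal. The principal upward closed set $\up p$ is Borel for each $p \in P_1$.

\begin{theorem}\label{first order}
There is a first-order sentence in the language $\{+\}$ that holds in every $\sigma$-monoid satisfying axioms A and C and that fails in $\Up(P_1)$.
\end{theorem}

\begin{proof}
The points of $\Up(P_1)$ are exactly the sets $\up p$. Indeed, $\up p \setminus \{p\}$ is the largest element strictly below $\up p$. Conversely, if $x'$ is the largest element strictly below $x$ and $p \in x \setminus x'$, then $\up p = x$. We identify $p$ with $\up p$. Thus, the set $P_1$, its order, and the membership relation between $P_1$ and $\Up(P_1)$ are all definable in $(\Up(P_1), +)$.

Let $W \subseteq P_0$ be the set of trees that are not branches. Using the three parameters $T$, $P_0 \cup T$, and $W \cup T$, we can define the following data:
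\begin{itemize}
\item the set $N = T$ of pairwise incomparable points;
\item the root $o \in N$ and the child relation on $N$, since $t \subseteq t'$ iff $S < t$ implies $S < t'$ for all $S \in P_0$;
\item the adjacency relation on $N$ that relates $t_n$ and $t_{n+1}$, since distinct nodes are adjacent iff they have a common lower bound in $P_1 \setminus (P_0 \cup T)$;
\item the functions $t \mapsto a_t = \{S \in P_0 \mid S \not< t\} \cup T$ and $t \mapsto b_t = a_t \cap (W \cup T)$ on $N$.
\end{itemize}
Fix formulas that define these data. The same formulas may be interpreted in any $\sigma$-monoid with any three parameters. For an element $w$, write $N_w = \{t \in N \mid t \leq w\}$. Let $\varphi$ be the sentence asserting that for all parameters, if
\begin{enumerate}
\item $+$ is idempotent, and the formulas define a set $N$ of pairwise incomparable points, an element $o \in N$, two binary relations on $N$, and two functions on $N$;
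\item at most two elements are adjacent to each element of $N$, and $N_w = N$ whenever $N_w$ contains $o$ and is closed under adjacency;
\item for each $t \in N$, $a_t$ is the supremum of $b_t$ and the elements $a_s$ for the children $s$ of $t$;
\end{enumerate}
then there exists $c$ such that
\begin{enumerate}
\setcounter{enumi}{3}
\item each point $p \leq a_o$ satisfies $p \leq c$ or satisfies $p \leq b_t$ for some $t \in N$;
\item for each point $p \leq c$, there exists $w$ such that $o \in N_w$ and such that each $t \in N_w$ satisfies $p \leq a_t$ and has a child in $N_w$.
\end{enumerate}

Let $M$ satisfy axioms A and C, and assume (1)--(3). By Lemma~\ref{points}, each countable subset of $N$ is equal to $N_w$, where $w$ is its sum. The closure of $\{o\}$ under adjacency is countable, so $N$ is countable by (2). The suprema in (3) are therefore sums. The finite paths from $o$ along the child relation form a countable tree, and we label each path with the elements $a_t$ and $b_t$ of its last vertex $t$. Apply axiom C to this tree, and let $c$ be the resulting element at the root. Condition (4) follows by Lemma~\ref{points}. If $p \leq c$ is a point, then repeated use of the same lemma yields an infinite path from $o$ on which $p \leq a_t$, and the sum $w$ of its vertices witnesses (5). Hence, $\varphi$ holds in $M$.

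In $\Up(P_1)$, our three parameters satisfy (1)--(3). Suppose that $c$ satisfies (4) and (5). By (4), $c$ contains every branch and hence every ill-founded tree. By (5), each $S \in c \cap P_0$ contains a nonempty set of nodes in which every node has a child, so $S$ is ill-founded. Thus, $c \cap P_0$ is the set of ill-founded trees, which is not Borel. Hence, $\varphi$ fails in $\Up(P_1)$.
\end{proof}

\section{Measures on countable Boolean algebras}\label{construction}

Throughout this section, $M$ is a $\sigma$-monoid that satisfies axioms A and C. We construct a representation of $M$ from countable approximations. Each approximation is a finitely additive measure together with a list of the infinite partitions that later approximations must respect.

Let $R$ be a Boolean algebra, and let $\mu\colon R \to M$ be finitely additive with $\mu(0) = 0$. A \emph{$\mu$-partition} is a countable disjoint family $(p_i)$ in $R$ such that
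$$
\mu(y) = \sum_i \mu(y \wedge p_i) \qquad \text{for all } y \in R.
$$
For each $x \in R$, the pair $(x, \neg x)$ is a $\mu$-partition. If $(p_i)$ and $(q_j)$ are $\mu$-partitions, then so is $(p_i \wedge q_j)$. We say that a $\mu$-partition \emph{decides} $y$ if each of its members is below $y$ or disjoint from $y$.

\begin{definition}\label{stage}
A \emph{stage} is a triple $(R, \mu, \mathcal P)$, where $R$ is a countable Boolean algebra, $\mu\colon R \to M$ is finitely additive with $\mu(0) = 0$, and $\mathcal P$ is a countable set of $\mu$-partitions. A stage $(R', \mu', \mathcal P')$ \emph{extends} it if $R$ is a subalgebra of $R'$, $\mu'$ extends $\mu$, and $\mathcal P \subseteq \mathcal P'$.
\end{definition}

The union of a nonempty countable chain of stages is a stage, because any given element and any given partition occur together in some member of the chain.

Fix a stage $(R, \mu, \mathcal P)$. A \emph{filtration} is a sequence $Q_0, Q_1, \ldots$ of $\mu$-partitions into nonzero elements, each refining the last, such that every element of $R$ is decided by some $Q_n$ and every member of $\mathcal P$ is refined by some $Q_n$. By enumerating $R$ and $\mathcal P$ and forming common refinements, we obtain a filtration. Given $x_0, x_1, \ldots \in R$, we can also arrange that $Q_n$ decides $x_0, \ldots, x_n$.

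A \emph{node} of the filtration is a pair $(n, q)$ with $q \in Q_n$, and its children are the nodes $(n+1, q')$ with $q' \leq q$. The nodes thus form a disjoint union of countable rooted trees. A \emph{flow} is an $M$-valued function on the nodes whose value at each node is the sum of its values at the children of that node. For each $x \in R$, the function $(n,q) \mapsto \mu(q \wedge x)$ is a flow. For a flow $f$ and an element $y \in R$, we define
$$
\hat f(y) = \sum_{q \in Q_n,\; q \leq y} f(n,q),
$$
where $Q_n$ decides $y$. This does not depend on $n$, since a member of $Q_{n+1}$ is then below $y$ iff its parent is below $y$. The function $\hat f$ is finitely additive, and $\hat f(0) = 0$.

\begin{lemma}\label{adjoin}
Let $f_0, f_1, \ldots$ be flows such that $\sum_i f_i(n,q) = \mu(q)$ for all nodes $(n,q)$. Then, there exist an extension $(R', \mu', \mathcal P')$ and a partition $(e_i)_{i \in \NN} \in \mathcal P'$ such that $\mu'(y \wedge e_i) = \hat f_i(y)$ for all $y \in R$ and $i \in \NN$.
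\end{lemma}

\begin{proof}
Let $R'$ be the Boolean algebra of eventually constant sequences in $R$, and identify $R$ with the subalgebra of constant sequences. Define $\mu'(y_0, y_1, \ldots) = \sum_i \hat f_i(y_i)$. This function is finitely additive. It extends $\mu$ because, if $Q_n$ decides $y \in R$, then
$$
\sum_i \hat f_i(y) = \sum_{q \in Q_n,\; q \leq y} \mu(q) = \sum_{q \in Q_n} \mu(y \wedge q) = \mu(y).
$$

Let $(p_j) \in \mathcal P$ and $y \in R$. Choose $n$ so that $Q_n$ decides $y$ and refines $(p_j)$. Then, $Q_n$ decides each $y \wedge p_j$, and each member of $Q_n$ below $y$ is below exactly one of these elements. Thus, $\hat f_i(y) = \sum_j \hat f_i(y \wedge p_j)$ for all $i$. Applying this equation in each coordinate and summing over $i$, we find that $(p_j)$ is a $\mu'$-partition.

Let $e_i$ be the sequence that is $1$ at index $i$ and $0$ elsewhere. We have that $\mu'((y_0, y_1, \ldots) \wedge e_i) = \hat f_i(y_i)$, so $(e_i)$ is also a $\mu'$-partition. We adjoin it to $\mathcal P$ to obtain $\mathcal P'$.
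\end{proof}

The next two lemmas will secure conditions R2 and R1, respectively. The first uses only axiom A, and the second uses only axiom C.

\begin{lemma}\label{split}
Let $x \in R$, and let $\mu(x) = \sum_{i \in \NN} a_i$. Then, there exist an extension $(R', \mu', \mathcal P')$ and a partition $(e_i)_{i \in \NN} \in \mathcal P'$ such that $\mu'(x \wedge e_i) = a_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose a filtration such that $Q_0$ decides $x$. Then, $\sum_i a_i$ is the sum of $\mu(q)$ over all $q \in Q_0$ below $x$. For these $q$, axiom A provides elements $f_i(0,q)$ such that $\sum_i f_i(0,q) = \mu(q)$ and $\sum_{q \leq x} f_i(0,q) = a_i$. For the other $q \in Q_0$, let $f_0(0,q) = \mu(q)$, and let $f_i(0,q) = 0$ for $i > 0$.

Suppose that the values $f_i(n,q)$ have been defined and that their sum is $\mu(q)$. Since $\mu(q)$ is also the sum of $\mu(q')$ over the children $(n+1, q')$ of $(n,q)$, axiom A provides values $f_i(n+1, q')$ whose sum over $i$ is $\mu(q')$ and whose sum over $q'$ is $f_i(n,q)$. This recursion defines flows $f_i$ with $\hat f_i(x) = a_i$, and we apply Lemma~\ref{adjoin}.
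\end{proof}

\begin{lemma}\label{join}
Let $x_1, x_2, \ldots \in R$ be pairwise disjoint. Then, there exist an extension $(R', \mu', \mathcal P')$ and a partition $(e_i)_{i \in \NN} \in \mathcal P'$ such that $\mu'(e_i \wedge \neg x_i) = 0 = \mu'(x_i \wedge \neg e_i)$ for all $i \geq 1$.
\end{lemma}

\begin{proof}
Choose a filtration such that $Q_n$ decides $x_1, \ldots, x_n$. For $i \geq 1$, let $f_i$ be the flow $(n,q) \mapsto \mu(q \wedge x_i)$, so that $\hat f_i(y) = \mu(y \wedge x_i)$. It remains to find a suitable flow $f_0$.

Call a node $(n,q)$ \emph{live} if $q$ is disjoint from $x_1, \ldots, x_n$. If it is not live, then $q$ is below exactly one of these elements, and its children are not live either. For each live node $t = (n,q)$, let $a_t = \mu(q)$ and $b_t = \mu(q \wedge x_{n+1})$. A child $(n+1,q')$ of $t$ fails to be live iff $q' \leq x_{n+1}$. Hence, $a_t = b_t + \sum_s a_s$, where $s$ ranges over the live children of $t$. We apply axiom C to each tree of live nodes to obtain elements $c_t$. Let $f_0(t) = c_t$ if $t$ is live, and let $f_0(t) = 0$ otherwise. Then, $f_0$ is a flow.

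We claim that $\sum_{i \in \NN} f_i(n,q) = \mu(q)$ for every node $t = (n,q)$. This is clear if $t$ is not live, so assume that it is live, and let $m \geq n$. If $(m,q')$ is not live, then $q'$ is disjoint from $x_{m+1}$. Thus, the sum of $b_s$ over the live descendants $s$ of $t$ at level $m$, counting $t$ as its own descendant, is
$$
\sum_{q' \in Q_m} \mu(q \wedge x_{m+1} \wedge q') = \mu(q \wedge x_{m+1}) = f_{m+1}(t).
$$
By our choice of $c_t$, it follows that $\mu(q) = f_0(t) + \sum_{i > n} f_i(t)$. Since $f_i(t) = 0$ for $1 \leq i \leq n$, the claim is proved.

Apply Lemma~\ref{adjoin}, and let $i \geq 1$. We have that $\mu'(e_i \wedge \neg x_i) = \hat f_i(\neg x_i) = 0$. No live node at level $i$ lies below $x_i$, so $\hat f_0(x_i) = 0$. Therefore, $\mu'(x_i \wedge \neg e_i) = \sum_{j \neq i} \hat f_j(x_i) = 0$.
\end{proof}

\begin{theorem}\label{CH}
Assume the continuum hypothesis. If $|M| \leq \aleph_1$, then $M$ is representable.
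\end{theorem}

\begin{proof}
Fix $u \in M$. We first construct a $\sigma$-complete Boolean algebra $R_u$ and a function $\mu_u\colon R_u \to M$ with $\mu_u(1) = u$ that satisfies conditions R1 and R2.

Begin with the stage in which $R = \{0,1\}$, $\mu(1) = u$, and $\mathcal P = \emptyset$. Each stage gives rise to at most $\aleph_1^{\aleph_0} = \aleph_1$ instances of Lemmas \ref{split} and \ref{join}, and each of these remains an instance at all later stages. By the usual bookkeeping, there is a chain of stages of length $\omega_1$, with unions at limit ordinals, in which every instance that arises is eventually treated. Let $(R, \mu, \mathcal P)$ be the union of the chain. Every member of $\mathcal P$ is a $\mu$-partition, and every countable subset of $R$ is contained in a single stage.

By Lemma~\ref{swindle}, the elements $y$ with $\mu(y) = 0$ form an ideal of $R$. Let $R_u$ be the quotient, and let $\mu_u([y]) = \mu(y)$; this is well defined by finite additivity. For each $(e_i) \in \mathcal P$, we have that $\bigvee_i [e_i] = 1$. Indeed, if $[y]$ is disjoint from each $[e_i]$, then $\mu(y) = \sum_i \mu(y \wedge e_i) = 0$. It follows that $[y] = \bigvee_i [y \wedge e_i]$ for all $y \in R$. Condition R2 is now a consequence of Lemma~\ref{split}.

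Any disjoint sequence in $R_u$ lifts to a disjoint sequence $x_1, x_2, \ldots$ in $R$. By Lemma~\ref{join}, there exists $(e_i) \in \mathcal P$ with $[e_i] = [x_i]$ for all $i \geq 1$. Taking $y = \neg e_0$, we find that
$$
[\neg e_0] = \bigvee_{i \geq 1} [x_i], \qquad \qquad \mu(\neg e_0) = \sum_{i \geq 1} \mu(e_i) = \sum_{i \geq 1} \mu(x_i).
$$
Therefore, $R_u$ is $\sigma$-complete, and $\mu_u$ satisfies condition R1.

Finally, the countably supported families in $\prod_{u \in M} R_u$ form a Boolean $\sigma$-ring. The function $(x_u) \mapsto \sum_u \mu_u(x_u)$ maps it onto $M$ and satisfies condition R1. If $\sum_u \mu_u(x_u) = \sum_i a_i$, then we refine this equation by axiom A and partition each $x_u$ accordingly. This verifies condition R2.
\end{proof}

We can dispense with both hypotheses of Theorem~\ref{CH} by passing to a Boolean power of $M$. The facts about forcing that we use can be found in \cite[chapters 14 and 15]{Jech}.

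\begin{corollary}\label{pure}
$M$ is isomorphic to a pure subalgebra of a representable $\sigma$-monoid.
\end{corollary}

\begin{proof}
Let $\kappa = |M| + 2^{\aleph_0}$, and let $\mathbb B$ be the Boolean completion of the poset of countable partial functions from $\omega_1$ to $\kappa$. This forcing is $\sigma$-closed, so it adds no countable sequences of ground model elements, and it collapses $\kappa$ to $\aleph_1$. Thus, in the Boolean-valued universe $V^{\mathbb B}$, the continuum hypothesis holds, and $\check M$ is a $\sigma$-monoid of cardinality at most $\aleph_1$ that satisfies axioms A and C. By Theorem~\ref{CH} and the maximum principle, there are names $\dot R$ and $\dot \mu$ such that $\dot \mu\colon \dot R \to \check M$ is a representation with Boolean value $1$.

Let $M'$ and $R'$ be the sets of names that belong to $\check M$ and to $\dot R$, respectively, with Boolean value $1$, where we identify names that are equal with Boolean value $1$. A countable family of names determines a name for a countable family. Hence, $M'$ is a $\sigma$-monoid, $R'$ is a Boolean $\sigma$-ring, and $\dot \mu$ induces a function $R' \to M'$ that satisfies condition R1. By the maximum principle, this function is surjective and satisfies condition R2. Thus, $M'$ is representable.

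The function $a \mapsto \check a$ embeds $M$ into $M'$. If a countable system of equations with parameters in $M$ has a solution in $M'$, then it is forced to have a solution in $\check M$. Such a solution is a countable sequence of elements of $M$, so some condition forces it to equal a sequence in the ground model. That sequence is a solution in $M$.
\end{proof}

\section{An obstruction that no law detects}\label{obstruction}

We now construct a $\sigma$-monoid that satisfies every law of $\two$ and yet has no representation. It is a subalgebra of a power of a single test algebra $D$.

Regard the power set $\mathcal P(\NN)$ and the chain $L = \NN \cup \{\infty\}$ as $\sigma$-monoids whose sums are suprema, and let $D = \mathcal P(\NN) \times L$. Let $h\colon \mathcal P(\NN) \to L$ be the homomorphism $h(E) = \sup\{k+1 \mid k \in E\}$. Let $\mathcal E_n$ consist of the sets $E \subseteq \NN$ that either contain $\{k \mid k \geq n\}$ or are disjoint from it. We say that the following subalgebras of $D$ are \emph{distinguished}: $D$ itself and
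$$
D^- = \{(E, h(E)) \mid E \subseteq \NN\}, \quad D_n = \{(E, m) \mid E \in \mathcal E_n,\ m \in \{h(E), \infty\}\}, \quad D_n \cap D^-,
$$
for $n \in \NN$. Note that $D_0 \subseteq D_1 \subseteq \cdots$. We single out the elements
$$
u_n = (\{k \mid k \geq n\}, \infty), \qquad v_n = (\{n\}, n+1), \qquad w = (\emptyset, \infty),
$$
which satisfy $u_n = v_n + u_{n+1}$ and $u_0 = w + u_0$. The subalgebra $D^-$ contains each $u_n$ and each $v_n$. The subalgebra $D_n$ contains $u_0, \ldots, u_n$, $v_0, \ldots, v_{n-1}$, and $w$.

\begin{lemma}\label{distinguished}
Each distinguished subalgebra satisfies every law that holds in $\two$. Each subset of $D$ is contained in a least distinguished subalgebra.
\end{lemma}

\begin{proof}
We have that $D^- \cong \mathcal P(\NN) \cong \two^\NN$ and that $D_n \cap D^- \cong \two^{n+1}$. The homomorphism $m \mapsto \{k \mid k < m\}$ is a section of $h$, so $L$ is a retract of $\two^\NN$. Likewise, the chain $\{0,1,2\}$ is a retract of $\two^2$. There is an isomorphism $D_n \cong \two^n \times \{0,1,2\}$ that sends $(E,m)$ to $(E \cap \{0, \ldots, n-1\}, j)$, where $j = 0$ if $m < \infty$, $j = 1$ if $m = \infty$ and $E$ is finite, and $j = 2$ if $E$ is infinite. The first claim follows because laws pass to products and retracts.

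Let $X \subseteq D$. Let $D'$ be the first subalgebra $D_n$ that contains $X$, or let $D' = D$ if there is none. The least distinguished subalgebra containing $X$ is $D' \cap D^-$ if $X \subseteq D^-$, and it is $D'$ otherwise.
\end{proof}

For each law that holds in $\two$ and each sequence in $D$ that satisfies its hypothesis, we choose witnesses for its conclusion in the least distinguished subalgebra that contains the sequence. For the other sequences, we choose all witnesses to be $0$. This defines $2^{\aleph_0}$ operations $D^\NN \to D$, one for each such law and each of its existential variables, which we call the \emph{witness operations}. Every distinguished subalgebra is closed under all of them. They act coordinatewise on the powers of $D$.

\begin{definition}\label{big}
Let $\Theta = \omega_2^\NN \times \omega_1$. For $t \in \omega_2^{<\omega}$ of length $n$, for $\xi < \omega_2$, and for $\eta < \omega_1$, define $U_t, V_{t\xi}, W_\eta \in D^\Theta$ by
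$$
U_t(s, \zeta) = \begin{cases} u_n & \text{if } t = s \rest n, \\ 0 & \text{otherwise}, \end{cases}
\qquad \qquad
W_\eta(s, \zeta) = \begin{cases} w & \text{if } \eta = \zeta, \\ 0 & \text{otherwise}, \end{cases}
$$
$$
V_{t \xi}(s, \zeta) = \begin{cases} v_n & \text{if } t = s \rest n \text{ and } \xi = s(n), \\ u_n & \text{if } t = s \rest n \text{ and } \xi \neq s(n), \\ 0 & \text{otherwise}, \end{cases}
$$
where $t\xi$ is the sequence $t$ followed by $\xi$. Let $M_\ast \subseteq D^\Theta$ be the closure of these generators under countable sums and the witness operations.
\end{definition}

Checking each coordinate, we see that $U_t = V_{t\xi} + U_{t\xi}$ and $U_\emptyset = W_\eta + U_\emptyset$ for all $t$, $\xi$, and $\eta$.

\begin{theorem}\label{no laws}
The $\sigma$-monoid $M_\ast$ has cardinality at most $\aleph_2 + 2^{\aleph_0}$, it satisfies every law that holds in $\two$, and it is not representable.
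\end{theorem}

\begin{proof}
There are $\aleph_2$ generators and $2^{\aleph_0}$ operations of countable arity, so $|M_\ast| \leq (\aleph_2 + 2^{\aleph_0})^{\aleph_0} = \aleph_2 + 2^{\aleph_0}$ by Hausdorff's formula. The laws of $\two$ hold in $M_\ast$ because it is closed under the witness operations. Each element of $M_\ast$ lies in the closure of a countable set of generators; we choose such a set and call it the \emph{support} of the element.

Suppose that $\mu\colon R \to M_\ast$ is a representation. Choose $x_\emptyset \in R$ with $\mu(x_\emptyset) = U_\emptyset$. Recursively, for each $t$ and each $\xi$, partition $x_t$ into two elements $y_{t\xi}$ and $x_{t\xi}$ such that $\mu(y_{t\xi}) = V_{t\xi}$ and $\mu(x_{t\xi}) = U_{t\xi}$. For each $\eta < \omega_1$, choose $z_\eta \leq x_\emptyset$ with $\mu(z_\eta) = W_\eta$. For $t \neq \emptyset$, let $c_{\eta, t} = \mu(z_\eta \wedge y_t)$.

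We define $s \in \omega_2^\NN$ by recursion, beginning with $s(0) = 0$. For $n \geq 1$, the supports of the elements $c_{\eta, s \rest n}$, for $\eta < \omega_1$, together contain at most $\aleph_1$ generators. We choose $s(n) < \omega_2$ so that it does not occur in the index of any generator $U_t$ or $V_t$ among them. Having defined $s$, let
$$
x_\infty = x_\emptyset \setminus \bigvee_{n \geq 1} y_{s \rest n}, \qquad \qquad r = \mu(x_\infty),
$$
and choose $\zeta < \omega_1$ so that $W_\zeta$ is not in the support of $r$. Let $\pi\colon M_\ast \to D$ be evaluation at $(s, \zeta)$. It preserves sums and the witness operations.

First, we show that $\pi(r) = 0$. The function $\pi$ maps every generator other than $W_\zeta$ into $D^-$, so $\pi(r) = (E, h(E))$ for some $E$. For each $n$, we have that $x_\infty \leq x_{s \rest n}$ and hence that $\pi(r) \leq u_n$. Thus, $E = \emptyset$, and $\pi(r) = 0$.

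Second, we show that $\pi(c_{\zeta, s \rest n}) = 0$ for all $n \geq 1$. By the choice of $s(n)$, no generator in the support of $c_{\zeta, s \rest n}$ has an index that begins with $s \rest (n+1)$. Hence, $\pi$ maps this support into $\{0, u_0, \ldots, u_n, v_0, \ldots, v_{n-1}, w\}$, and so $\pi(c_{\zeta, s \rest n}) \in D_n$. This element is below $\pi(W_\zeta) = w$ and below $\pi(V_{s \rest n}) = v_{n-1}$. The only elements of $D_n$ below $w$ are $0$ and $w$, and $w \not\leq v_{n-1}$. Thus, $\pi(c_{\zeta, s \rest n}) = 0$.

The element $x_\emptyset$ is the disjoint join of $x_\infty$ and the elements $y_{s \rest n}$. By condition R1,
$$
w = \pi(\mu(z_\zeta)) = \pi(\mu(z_\zeta \wedge x_\infty)) + \sum_{n \geq 1} \pi(c_{\zeta, s \rest n}) \leq \pi(r) = 0.
$$
This is a contradiction, so $M_\ast$ is not representable.
\end{proof}

We can now assemble the theorem that was stated in the introduction.

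\begin{proof}[Proof of Theorem~\ref{main}]
The opening claim is Proposition~\ref{necessary}. The algebra $\Up(P_0)$ consists of Borel sets and contains $\up S$ for each infinite tree $S$, so it has cardinality $2^{\aleph_0}$. Thus, statement (i) follows from Theorem~\ref{counterexample}, and statement (ii) follows from Theorem~\ref{first order}. Statement (iii) follows from Proposition~\ref{necessary} and Corollary~\ref{pure}, because laws pass to pure subalgebras.

One implication in statement (iv) is Theorem~\ref{CH}. For the other, assume that $2^{\aleph_0} \geq \aleph_2$. By Theorem~\ref{no laws}, the $\sigma$-monoid $M_\ast$ has cardinality at most $2^{\aleph_0}$ and is not representable. It satisfies axioms A and C because $\two$ is representable. Finally, if a set of laws has a model with more than one element, then these laws hold in $\two$ by Lemma~\ref{retract}, and hence they hold in $M_\ast$. This proves statement (v).
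\end{proof}

\begin{remark}
Statements (i), (ii), and (v) of Theorem~\ref{main} remain true for any narrower notion of representation, such as representation by the equidecomposability types of a group action. In contrast, the equivalence relation that is constructed in Theorem~\ref{CH} is not known to arise from a group. We do not know whether equidecomposability types obey a law beyond the consequences of axioms A and C.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chen}
R.~Chen, \emph{Decompositions and measures on countable Borel equivalence relations}, Ergodic Theory Dynam. Systems \textbf{41} (2021); arXiv:1801.02767.

\bibitem{ChenTalk}
R.~Chen, \emph{A representation theorem for cardinal algebras}, seminar talk, McGill University, October 25, 2021.

\bibitem{Clarke}
A.~B. Clarke, \emph{On the representation of cardinal algebras by directed sums}, Trans. Amer. Math. Soc. \textbf{91} (1959), 161--192.

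\bibitem{Dobbertin}
H.~Dobbertin, \emph{Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. \textbf{265} (1983), 473--487.

\bibitem{Fillmore}
P.~A. Fillmore, \emph{The dimension theory of certain cardinal algebras}, Trans. Amer. Math. Soc. \textbf{117} (1965), 21--36.

\bibitem{Jech}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{KechrisMacdonald}
A.~S. Kechris and H.~L. Macdonald, \emph{Borel equivalence relations and cardinal algebras}, Fund. Math. \textbf{235} (2016), 183--198.

\bibitem{Lytchak}
A.~Lytchak, \emph{A question of Ulam and a theorem of de Rham}, preprint (2026), arXiv:2610.00200.

\bibitem{Shinko}
F.~Shinko, \emph{Equidecomposition in cardinal algebras}, Fund. Math. \textbf{253} (2021), 197--204.

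\bibitem{Tarski}
A.~Tarski, \emph{Cardinal algebras}, with an appendix by B.~J\'onsson and A.~Tarski, Oxford University Press, New York, 1949.

\bibitem{Wehrung}
F.~Wehrung, \emph{Non-measurability properties of interpolation vector spaces}, Israel J. Math. \textbf{103} (1998), 177--206.

\bibitem{Wehrung2}
F.~Wehrung, \emph{The dimension monoid of a lattice}, Algebra Universalis \textbf{40} (1998), 247--411.

\end{thebibliography}

\end{document}
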